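# The optimal quantum Euler relation for local measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum Euler relation ties the internal energy of a locally thermal system to its free energy, its ergotropy, and the information gained in a local measurement. In its original form it is a strict inequality for every correlated state. We determine its optimal form. For two identical partitions with any finite-dimensional Hamiltonian, we find the maximal single-copy ergotropy at each value of the quantum information gain, and we construct states that attain it. The construction proves the conjecture that symmetrically thermalizing unitaries exist in all dimensions. This was previously known for local dimension at most four and for equally spaced spectra. We also treat any number of parties, unbounded spectra, and weakly correlated unequal partitions.

## 1. Introduction

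The Euler relation of macroscopic thermodynamics splits the internal energy into contributions that each have an operational meaning [1]. In a small quantum system such a balance must also account for correlations, which can store work even when every part looks thermal.

Touil, Weber and Deffner [2] formulated this balance through Groenewold's information gain [3]. For two partitions $A$ and $B$, each thermal at inverse temperature $\beta$, they obtained

$$\langle H_B\rangle\ \ge\ \mathcal E_G+F_B+\mathcal I_g^Q/\beta . \tag{1}$$

Here $F_B$ is the free energy, $\mathcal I_g^Q$ is the quantum part of the information gain, and $\mathcal E_G$ is the ergotropy [4] per copy when many copies are processed together [5]. They called the case of equality the quantum Euler relation, and left open which states obey it.

The slack in Eq. (1) can be read off from an identity of Touil, Çakmak and Deffner [6]. Restoring it gives a stronger bound on the ergotropy $\mathcal E$ of a single copy, equivalent to the fixed-entropy bound of Perarnau-Llobet et al. [7]. The difficult question is whether any state reaches that bound. This requires a *symmetrically thermalizing unitary*, which maps two copies of a Gibbs state to a state whose marginals are both Gibbs states at a prescribed higher temperature.

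Such unitaries were found for qubits [7] and for equally spaced spectra [8]. Their general existence was posed as an open problem in Ref. [9]. Bakhshinezhad et al. [10] constructed them in local dimensions three and four and in the limit of infinitely many copies, and conjectured that they always exist. To our knowledge the conjecture has remained open.

We prove this conjecture and thereby obtain the optimal Euler relation. Section 2 puts the known bounds into Euler form. Section 3 contains the construction and the main result. Section 4 goes beyond two identical finite systems, and Section 5 revisits the collective dissipation model of Ref. [2].

## 2. The information gain

We first fix notation and identify what has to be constructed. The relations in this section are reformulations of Refs. [2,6,7].

### 2.1. Local energy measurements

Let $H=H_A+H_B$ be a non-interacting Hamiltonian, not proportional to the identity, in finite dimension. We write $\tau_X(\lambda)=e^{-\lambda H_X}/Z_X(\lambda)$ and $\tau(\lambda)=\tau_A(\lambda)\otimes\tau_B(\lambda)$. A state $\rho$ is *locally thermal* if $\rho_A=\tau_A(\beta)$ and $\rho_B=\tau_B(\beta)$, where $0<\beta<\infty$ is fixed. Its local entropies $S_A$ and $S_B$ are then fixed too. With $F_B=-\beta^{-1}\ln Z_B(\beta)$ we have $\langle H_B\rangle=F_B+S_B/\beta$.

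Measuring $B$ in an energy eigenbasis yields outcome $n$ with probability $P_n$ and leaves $A$ in a state $\rho_A^n$. The information gain and the Holevo information are

$$\mathcal I_g=S(\rho)-\sum_nP_nS(\rho_A^n),\qquad \chi_B=S_A-\sum_nP_nS(\rho_A^n). \tag{2}$$

Their difference is the quantum information gain,

$$\mathcal I_g^Q=\mathcal I_g-\chi_B=S(\rho)-S_A=S_B-\mathcal I(A:B), \tag{3}$$

where $\mathcal I(A:B)$ is the mutual information. By the Koashi–Winter relation [11], $\mathcal I_g^Q$ is also the entanglement of formation between $B$ and a purifying environment minus the discord measured on $A$ [2]. For identical partitions it lies in $[-S_B,S_B]$.

### 2.2. The Euler defect

Let $u(\lambda)$ and $s(\lambda)$ be the energy and entropy of $\tau(\lambda)$. As $\lambda$ grows from $\beta$ to $\infty$, $s$ decreases strictly from $S_A+S_B$ to $\ln g$, where $g$ is the ground-state degeneracy of $H$. The information gain therefore fixes an inverse temperature $\beta^*\ge\beta$ through

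$$s(\beta^*)=S_A+\mathcal I_g^Q=S(\rho). \tag{4}$$

We set $\beta^*=\infty$ if $S(\rho)\le\ln g$. The global ergotropy is [5]

$$\mathcal E_G=u(\beta)-u(\beta^*). \tag{5}$$

Define $\Sigma=\mathcal I(A:B)-\beta\mathcal E_G$. By Eqs. (3)–(5), $\Sigma$ depends on the state only through $\mathcal I_g^Q$, and

$$\langle H_B\rangle=\mathcal E_G+F_B+\big[\mathcal I_g^Q+\Sigma(\mathcal I_g^Q)\big]/\beta . \tag{6}$$

We call $\Sigma$ the *Euler defect*. Since $du=ds/\lambda$, it has the form

$$\Sigma(x)=\int_x^{S_B}\Big(1-\frac{\beta}{\beta^*(x')}\Big)\,dx' . \tag{7}$$

For finite $\beta^*$ it equals the relative entropy $D(\tau(\beta^*)\|\tau(\beta))$ that appears in Ref. [6]. The integrand is positive for $x'<S_B$, so *Eq. (1) is an equality only for the uncorrelated state* $\tau(\beta)$. For weak correlations $\Sigma\simeq\mathcal I(A:B)^2/2C$, where $C=-\beta s'(\beta)$ is the heat capacity.

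**Illustrative example:** For a pure state of identical partitions, $\Sigma=-2\ln q_1$, where $q_1$ is the largest local population. As $\beta\to0$, the bound that Eq. (1) places on the ergotropy diverges, while Eq. (5) stays finite.

### 2.3. A single copy

The ergotropy of one copy is $\mathcal E=u(\beta)-\mathrm{tr}\{HP_\rho\}$, where the passive state $P_\rho$ is a state of least energy on the unitary orbit of $\rho$. For finite $\beta^*$, Eq. (4) gives

$$\beta^*(\mathcal E_G-\mathcal E)=D(P_\rho\|\tau(\beta^*))\ge0 .$$

For $\beta^*=\infty$, the inequality $\mathcal E\le\mathcal E_G$ holds because $u(\infty)$ is the ground energy. Hence

$$\langle H_B\rangle\ \ge\ \mathcal E+F_B+\big[\mathcal I_g^Q+\Sigma(\mathcal I_g^Q)\big]/\beta . \tag{8}$$

Equality holds exactly when $\rho$ is unitarily equivalent to $\tau(\beta^*)$ or, for $\beta^*=\infty$, when $\rho$ has rank at most $g$. Whether a locally thermal state with such a spectrum exists is a quantum marginal problem.

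## 3. Maximum extractable work

We now solve this problem for $H_A=H_B$, with arbitrary levels $\varepsilon_1\le\dots\le\varepsilon_d$ and eigenvectors $|i\rangle$. For a probability vector $p$, write $\hat p=\sum_ip_i|i\rangle\langle i|$. Given non-increasing probability vectors $p$ (cold) and $q$ (hot), we seek a unitary $U$ such that

$$\mathrm{tr}_B\{U(\hat p\otimes\hat p)U^\dagger\}=\mathrm{tr}_A\{U(\hat p\otimes\hat p)U^\dagger\}=\hat q . \tag{9}$$

The plan is to decompose $p\otimes p$ into flat rectangles, spread each rectangle over a square, and do so in a way that a single unitary can implement.

### 3.1. Populations as mixtures of steps

Let $v^a$ be the uniform distribution on $\{1,\dots,a\}$, and set $p_{d+1}=q_{d+1}=0$. Then

$$p=\sum_a\pi_av^a,\qquad q=\sum_a\kappa_av^a,\qquad \pi_a=a(p_a-p_{a+1}),\quad\kappa_a=a(q_a-q_{a+1}), \tag{10}$$

and $\pi$ and $\kappa$ are probability vectors. The only property of $p$ and $q$ that we need is the likelihood-ratio condition

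$$\pi_a\kappa_b\ \ge\ \pi_b\kappa_a\qquad\text{for all }a<b. \tag{11}$$

Gibbs states satisfy it. Let $\hat p=\tau_B(\beta^*)$ and $\hat q=\tau_B(\beta)$ with $0<\beta\le\beta^*<\infty$. Then $q_i=f(p_i)$, where $f(t)\propto t^{\beta/\beta^*}$ is concave and $f(0)=0$. Thus $\kappa_a=r_a\pi_a$, where $r_a$ is the slope of the chord of $f$ over $[p_{a+1},p_a]$, or $f'(p_a)$ if this interval is a point. The intervals move left as $a$ grows, so $r_a$ is non-decreasing and Eq. (11) follows. By continuity it also holds for $\beta=0$ and for $\beta^*=\infty$.

It holds as well if $q$ is thermal and $p$ is any non-increasing distribution on the lowest level, of degeneracy $g_B$. In that case $\pi_b=0$ for $b>g_B$ and $\kappa_a=0$ for $a<g_B$, so the right side of Eq. (11) vanishes.

Next we decompose $\kappa$. Let $a_0$ be the largest index with $\pi_{a_0}>0$, and let $T_k=\sum_{a\ge k}\pi_a$. For $k\le a_0$, let $\pi^{(k)}$ be $\pi$ conditioned on $a\ge k$. For $k>a_0$, let $\pi^{(k)}$ be the point mass at $k$. In both cases $\pi^{(k)}$ is supported on $a\ge k$, where $T_k\pi^{(k)}_a=\pi_a$.

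If $a<a_0$ and $\pi_a=0$, then Eq. (11) with $b=a_0$ forces $\kappa_a=0$. On the support of $\pi$, Eq. (11) says that $\kappa_a/\pi_a$ is non-decreasing. We can therefore write $\kappa_a=r_a\pi_a$ for all $a\le a_0$, with $0=r_0\le r_1\le\dots\le r_{a_0}$. It follows that

$$\kappa=\sum_kw_k\,\pi^{(k)},\qquad w_k=\begin{cases}(r_k-r_{k-1})T_k,&k\le a_0,\\ \kappa_k,&k>a_0.\end{cases} \tag{12}$$

The weights $w_k$ are non-negative, and they sum to one by normalization.

### 3.2. Locally classical subspaces

Following Refs. [8,10], we use unitaries that cannot create local coherence. Those works use the subspaces on which $j-i$ is fixed modulo $d$. We instead fix $j-i$ as an integer,

$$\mathcal H_\ell=\mathrm{span}\{|i,j\rangle:\ j-i=\ell\},\qquad|\ell|<d .$$

The advantage is that the populations $p_ip_j$ are monotone along each of these subspaces.

Suppose $\rho$ is block diagonal with respect to the $\mathcal H_\ell$. Then $\langle i,j|\rho|i',j\rangle=0$ for $i\ne i'$, so $\rho_A$ is diagonal, and the same holds for $\rho_B$. The two marginals are given by the row and column sums of the matrix $X_{ij}=\langle i,j|\rho|i,j\rangle$.

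For a non-negative $d\times d$ matrix $M$, let $M[\ell]$ be the list of its entries with $j-i=\ell$, ordered by increasing $i$. We write $M\preceq R$ if, for every $\ell$:

- $M[\ell]$ and $R[\ell]$ have the same sum, and
- for every $n$, any $n$ entries of $M[\ell]$ sum to at most the first $n$ entries of $R[\ell]$.

This relation is preserved when both sides are combined linearly with non-negative coefficients. If $R[\ell]$ is non-increasing, it says that $R[\ell]$ majorizes $M[\ell]$.

Horn's theorem [12] states that if a real vector $y$ majorizes $x$, then $O\,\mathrm{diag}(y)\,O^T$ has diagonal $x$ for some orthogonal matrix $O$. We apply it in each $\mathcal H_\ell$ and take $U=\bigoplus_\ell O_\ell$. Thus Eq. (9) is solved once we find a matrix $X$ with

$$X\preceq pp^T,\qquad \sum_jX_{ij}=q_i,\qquad\sum_iX_{ij}=q_j . \tag{13}$$

By Eq. (10), the initial populations are a mixture of symmetrized rectangles,

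$$pp^T=\sum_{a,b}\pi_a\pi_bR^{ab},\qquad R^{ab}_{ij}=\tfrac12\big(v^a_iv^b_j+v^b_iv^a_j\big). \tag{14}$$

The row and column sums of $R^{ab}$ are $(v^a+v^b)/2$. For $a\le b$, counting cells shows that $2ab\,R^{ab}[\ell]$ is the sum of two lists of zeros and ones. Their ones occupy the first $n_1$ and the first $n_2$ places, respectively, where

$$n_1=(a-|\ell|)_+,\qquad n_2=\min\{a,(b-|\ell|)_+\}, \tag{15}$$

and $t_+=\max\{t,0\}$. In particular, $R^{ab}[\ell]$ is non-increasing and $R^{ab}\preceq R^{ab}$.

### 3.3. Angular momentum coupling

The key step is to spread a rectangle over any larger square so that both marginals become uniform. Fix $m\le d$, and regard the first $m$ levels of each partition as a spin $J=(m-1)/2$. This is only a labeling and assumes no symmetry of $H$.

Assign the spin projection $J+1-i$ to $|i\rangle_A$ and $j-J-1$ to $|j\rangle_B$. Then $|i,j\rangle$ has total projection $j-i$. The total spin takes each of the values $L=0,\dots,m-1$ once. Let $\Pi_L$ be the corresponding projectors, and define the squared Clebsch–Gordan coefficients

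$$W^{m,L}_{ij}=\langle i,j|\Pi_L|i,j\rangle\qquad(i,j\le m), \tag{16}$$

with all other entries zero. These matrices have three properties.

(i) Their entries are non-negative and $\sum_LW^{m,L}_{ij}\le1$, because the $\Pi_L$ are mutually orthogonal projectors.

(ii) The entries of $W^{m,L}[\ell]$ sum to one if $|\ell|\le L$ and to zero otherwise. Indeed, this sum counts the states of the spin-$L$ multiplet with projection $\ell$.

(iii) The row and column sums of $W^{m,L}$ are $(2L+1)v^m$. Indeed, each partial trace of $\Pi_L$ is rotation invariant and has trace $2L+1$, so by Schur's lemma it is $(2L+1)/m$ times the identity on the spin.

For $a\le b\le m$ we now set

$$Y^{abm}=Y^{bam}=\frac1{2ab}\Bigg(\sum_{L=0}^{a-1}W^{m,L}+\sum_{L=b-a}^{b-1}W^{m,L}\Bigg). \tag{17}$$

By (i), each of the two sums has entries in $[0,1]$. By (ii), their totals on diagonal $\ell$ are exactly the numbers $n_1$ and $n_2$ of Eq. (15). Any $n$ entries on this diagonal of $2ab\,Y^{abm}$ therefore sum to at most $\min\{n,n_1\}+\min\{n,n_2\}$. This is the sum of the first $n$ entries of $2ab\,R^{ab}[\ell]$.

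By (iii), the row and column sums of $Y^{abm}$ are $v^m$ times $[a^2+b^2-(b-a)^2]/2ab=1$. Altogether, for every $m\ge\max\{a,b\}$,

$$Y^{abm}\preceq R^{ab},\qquad\sum_jY^{abm}_{ij}=v^m_i,\qquad\sum_iY^{abm}_{ij}=v^m_j . \tag{18}$$

### 3.4. The optimal Euler relation

It remains to decide which rectangles to spread. Fix a threshold $k$. We keep a rectangle if both of its sides are at least $k$. If only one side is, we spread it over the square on that side. If neither is, we spread it over a square whose side is drawn from $\pi^{(k)}$. This gives

$$X^{(k)}=\sum_{a,b\ge k}\pi_a\pi_bR^{ab}+2\sum_{a<k\le b}\pi_a\pi_bY^{abb}+\sum_{a,b<k}\ \sum_{m\ge k}\pi_a\pi_b\,\pi^{(k)}_mY^{abm}. \tag{19}$$

Each $R^{ab}$ in Eq. (14) has been kept or replaced by a convex combination of matrices $Y^{abm}$ with $m\ge\max\{a,b\}$. Hence $X^{(k)}\preceq pp^T$.

Let $q^{(k)}=\sum_m\pi^{(k)}_mv^m$. The row and column sums of the three terms in Eq. (19) are, in order,

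$$T_k^2\,q^{(k)},\qquad 2T_k(1-T_k)\,q^{(k)},\qquad(1-T_k)^2\,q^{(k)},$$

and these add up to $q^{(k)}$. By Eq. (12), $\sum_kw_kq^{(k)}=q$. The matrix $X=\sum_kw_kX^{(k)}$ therefore satisfies Eq. (13).

We have proved that *Eq. (9) has a solution whenever Eq. (11) holds.* In particular, **symmetrically thermalizing unitaries exist for every $d$, every local Hamiltonian, and all $0\le\beta\le\beta^*\le\infty$.** This is the conjecture of Ref. [10].

Now take any $x\in[-S_B,S_B]$, and let $\hat q=\tau_B(\beta)$. If $\beta^*(x)$ is finite, choose $\hat p=\tau_B(\beta^*)$. Otherwise $(S_B+x)/2\le\ln g_B$, and we choose a non-increasing $p$ on the lowest level with entropy $(S_B+x)/2$. Equation (11) holds in both cases.

The state $U(\hat p\otimes\hat p)U^\dagger$ is then locally thermal and has entropy $S_B+x$, so that $\mathcal I_g^Q=x$. Undoing $U$ extracts the work $u(\beta)-u(\beta^*)$, which saturates Eq. (8). Let $\mathcal E_{\max}(x)$ be the largest single-copy ergotropy among locally thermal states with $\mathcal I_g^Q=x$. For identical partitions we conclude that

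$$\boxed{\ \langle H_B\rangle=\mathcal E_{\max}(x)+F_B+\frac{x+\Sigma(x)}{\beta}\qquad\text{for all }x\in[-S_B,S_B].\ } \tag{20}$$

This identity is the central result of the paper. It shows that $\Sigma$ cannot be replaced in Eq. (8) by a function that is larger at even one point. It also shows that, at every strength of correlations, the Euler balance closes exactly for a single copy of a suitable state.

**Illustrative example:** The formulas can be checked by hand for $p=(3,2,1)/6$ and $q=(2,2,1)/5$. Here $\pi=(1,2,3)/6$ and $\kappa=\pi^{(2)}$, and Eq. (19) gives

$$pp^T=\frac1{36}\begin{pmatrix}9&6&3\\6&4&2\\3&2&1\end{pmatrix},\qquad X=\frac1{36}\begin{pmatrix}5.9&5.5&3\\5.5&6.4&2.5\\3&2.5&1.7\end{pmatrix}.$$

The rows of $X$ sum to $q$. Moreover, $(9,4,1)$ majorizes $(5.9,6.4,1.7)$, and $(6,2)$ majorizes $(5.5,2.5)$.

**Illustrative example:** Equation (11) cannot be weakened to the requirement that $p$ majorize $q$. Take $d=10$, $p=(\frac12,\frac12,0,\dots,0)$ and $q=(\frac12,\frac1{18},\dots,\frac1{18})$. A solution $\rho$ of Eq. (9) would be a rank-four projector divided by four, so $\langle1,1|\rho|1,1\rangle\le\frac14$.

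Let $Q=\mathbb I-|1\rangle\langle1|$ act on $B$. The positive operator $Q\,\langle1|_A\,\rho\,|1\rangle_A\,Q$ would have rank at most four and trace at least $\frac14$, and hence an eigenvalue of at least $\frac1{16}$. This is impossible, since it is bounded above by $Q\rho_BQ=Q/18$.

## 4. Beyond two identical qudits

### 4.1. Many parties

Reference [7] bounds the ergotropy of $N$ identical, locally thermal systems at fixed total entropy, and attains the bound for qubits. To attain it in general, we show that a party already in the state $\hat q$ can heat a further party without changing its own marginal.

We use Klyachko's theorem [13], in the form given in Ref. [14, Theorem 17]. Consider the tuples $(\mu^1,\dots,\mu^d;\nu)$ of non-increasing vectors that occur as the spectra of Hermitian $d\times d$ matrices $M_1,\dots,M_d$ and of their sum. The theorem describes this set by homogeneous linear inequalities and the trace identity. The set is therefore a convex cone $\mathcal K$.

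For given $a$ and $b$, put $\mu^j=v^b_j\,v^a$. Two kinds of tuples with these $\mu^j$ lie in $\mathcal K$.

- The tuple with $\nu=v^a$ is realized by $M_j=v^b_j\,\hat v^a$.
- If $a<b$, the tuple with $\nu=v^b$ is realized by taking $M_1,\dots,M_b$ to be the cyclic shifts of $\hat v^a/b$ within the first $b$ levels, and the other $M_j$ to be zero.

Give each pair $(a,b)$ the total weight $\pi_a\kappa_b$. For $a<b$, put the part $\pi_a\kappa_b-\pi_b\kappa_a$ on the second kind of tuple. By Eq. (11), this part lies between zero and $\pi_a\kappa_b$. Put all remaining weight on the first kind. The resulting element of $\mathcal K$ has $\mu^j=q_jp$ and

$$\nu=p+\sum_{a<b}(\pi_a\kappa_b-\pi_b\kappa_a)(v^b-v^a)=p+\sum_{a,b}\pi_a\kappa_b(v^b-v^a)=q .$$

After a common change of basis, we obtain unitaries $V_j$ with

$$\sum_jq_j\,V_j\,\hat p\,V_j^\dagger=\hat q . \tag{21}$$

Start from $\hat p^{\otimes N}$ and apply the unitary of Section 3 to parties 1 and 2. Then apply the controlled unitary $\sum_j|j\rangle\langle j|\otimes V_j$ from party 1 to each remaining party in turn. By Eq. (21), the target acquires the marginal $\hat q$. The marginal of party 1 is diagonal and so is unchanged, and the other marginals are unaffected.

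Thus, for every $N\ge2$, all $N$ marginals can be made equal to $\hat q$. Choosing $p$ as in Section 3.4, we find that the largest ergotropy of $N$ locally thermal parties with total entropy $S\in[0,NS_B]$ is

$$\mathcal E_{\max}=N\,\mathrm{tr}\big\{H_B[\tau_B(\beta)-\tau_B(\beta^*)]\big\}. \tag{22}$$

Here $\beta^*$ is defined by $S(\tau_B(\beta^*))=S/N$, with $\beta^*=\infty$ if $S/N\le\ln g_B$. The upper bound follows as in Section 2.3.

### 4.2. Unbounded spectra

The two-party construction never uses a highest level. Let $H_A=H_B$ have an eigenbasis with infinitely many levels $\varepsilon_1\le\varepsilon_2\le\cdots$. Assume that the partition function and the mean energy are finite at $\beta$, and let $\beta\le\beta^*<\infty$.

Then $\pi_a>0$ for infinitely many $a$, and Eq. (12) holds with $a_0=\infty$ and the chord slopes $r_a$. All series in Section 3 have non-negative terms and may be rearranged, so $X$ again satisfies Eq. (13). Moreover, every $X_{ij}$ is positive, because $X^{(k)}$ contains the term $\pi_a^2R^{aa}$ for all $a\ge\max\{i,j,k\}$.

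In place of Horn's theorem we use a result of Kaftal and Weiss [15, Proposition 6.6]. If a strictly positive summable sequence $y$ majorizes a strictly positive sequence $x$ with the same sum, then $x$ is the diagonal of an operator unitarily equivalent to $\mathrm{diag}(y)$. Applying this in each $\mathcal H_\ell$ gives $U$. Hence Eq. (20) also holds for such systems, including anharmonic oscillators, whenever $\beta^*(x)$ is finite.

### 4.3. Unequal partitions

For partitions with different spectra, the marginal problem can be unsolvable [9,10]. For instance, the marginals of a pure state must have the same nonzero eigenvalues. Nevertheless, Eq. (8) remains optimal for weak correlations whenever $H_A$ and $H_B$ are non-degenerate and have finite dimensions $d_A,d_B\ge2$.

To see this, let $G_i=|i+1\rangle\langle i|-|i\rangle\langle i+1|$, and apply to $\tau(\lambda)$ the unitary

$$U=\exp\Big(\sum_{i<d_A}\theta_i\,G_i\otimes|1\rangle\langle1|+\sum_{j<d_B}\phi_j\,|1\rangle\langle1|\otimes G_j\Big). \tag{23}$$

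Let $\Lambda^A_i$ be the sum of the $i$ largest eigenvalues of the resulting marginal on $A$, for $i<d_A$, and define $\Lambda^B_j$ likewise. Near $\theta=\phi=0$ and $\lambda=\beta$ the eigenvalues are simple, so these functions are analytic. Reversing the sign of the first $i$ basis vectors of $A$ flips only $\theta_i$ and leaves $\tau(\lambda)$ unchanged. The same applies to $B$ and $\phi_j$. The functions are therefore even in each angle, and so analytic in the variables $\theta_i^2$, $\phi_j^2$ and $\lambda$.

Suppose only $\theta_i$ is nonzero. Then the marginal on $B$ is unchanged. On $A$, only the eigenvalues $i$ and $i+1$ change. Their sum is preserved, and their difference is multiplied by $[1-4\eta(1-\eta)\sin^2\theta_i]^{1/2}$, where $\eta\in(0,1)$ is the ground population of $B$. The same holds with the partitions exchanged.

The Jacobian of $(\Lambda^A,\Lambda^B)$ with respect to $(\theta_i^2,\phi_j^2)$ is thus diagonal at the origin, with negative entries. All the derivatives with respect to $\lambda$ are positive there, because cooling increases the population of the lowest levels.

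By the implicit function theorem, we can hold $(\Lambda^A,\Lambda^B)$ at the values of $\tau(\beta)$ as $\lambda$ varies. The solutions $\theta_i^2(\lambda)$ and $\phi_j^2(\lambda)$ vanish at $\lambda=\beta$ and have positive derivatives. Real angles therefore exist for all $\lambda$ in some interval $[\beta,\beta+\delta)$. Local unitaries then rotate the marginals to $\tau_A(\beta)$ and $\tau_B(\beta)$. It follows that Eq. (20) holds for all $x$ in some interval $(S_B-\delta',S_B]$.

## 5. Collective dissipation

We finally compare these results with the case study of Ref. [2]. Two qubits with gap $\omega$ are coupled collectively to a bath at inverse temperature $0<\beta_e<\infty$. They relax to [16]

$$\rho_{ss}=(1-c)|\psi_-\rangle\langle\psi_-|+\frac{c}{Z_+}\Big(|gg\rangle\langle gg|+\xi|\psi_+\rangle\langle\psi_+|+\xi^2|ee\rangle\langle ee|\Big). \tag{24}$$

Here $|\psi_\pm\rangle=(|ge\rangle\pm|eg\rangle)/\sqrt2$, $\xi=e^{-\beta_e\omega}$, $Z_+=1+\xi+\xi^2$, and $c\in(0,1]$ is the initial weight of the triplet.

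Each qubit has excited population $y=\frac12-c(1-\xi^2)/2Z_+$. Let $h$ be the binary entropy, and define $y^*\le y$ by $2h(y^*)=S(\rho_{ss})$. Then

$$\mathcal E_G=2\omega(y-y^*),\qquad\Sigma=2\Big[y^*\ln\frac{y^*}{y}+(1-y^*)\ln\frac{1-y^*}{1-y}\Big]. \tag{25}$$

The state $\rho_{ss}$ is uncorrelated only when the two $|\psi_\pm\rangle$ have equal weight, that is, at $c_0=Z_+/(1+\xi)^2$. This is the only value of $c$ at which Eq. (1) is an equality.

The saturation reported in Ref. [2] for a cold bath and $c\gtrsim0.7$ is therefore approximate, and Eq. (7) explains why the gap closes quickly as $c\to1$. In the limit $\xi\to0$ we have $y=(1-c)/2$ and $2h(y^*)=h(2y)$. As $c\to1$, this gives $\mathcal I(A:B)\simeq(1-c)\ln2$ and $\beta^*/\beta\to1$. Hence $\Sigma\le(1-\beta/\beta^*)\,\mathcal I(A:B)=o(1-c)$.

The correlated steady states do not saturate Eq. (8) either. The spectrum of $\tau(\beta^*)$ has three distinct values, with the middle one repeated, and Eq. (24) has this pattern only at $c=c_0$.

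An optimal state with the same marginals and the same $\mathcal I_g^Q$ is the qubit state of Ref. [7]. In the basis $gg,ge,eg,ee$, and with $z=y^*(1-y^*)$, it reads

$$\rho_{\rm opt}=\begin{pmatrix}1-y-z&0&0&\sqrt{y(1-y)-z}\\0&z&0&0\\0&0&z&0\\ \sqrt{y(1-y)-z}&0&0&y-z\end{pmatrix}. \tag{26}$$

Its coherence lies in $\mathcal H_0$, as in Section 3. Collective dissipation instead creates coherence between $|ge\rangle$ and $|eg\rangle$.

## 6. Concluding remarks

For identical partitions, we have found the exact largest work that a single copy of a locally thermal state can deliver at a given quantum information gain. The answer is the Euler relation (20). It rests on the existence of symmetrically thermalizing unitaries, which we proved in every dimension from the concavity relating two Gibbs distributions and three elementary properties of Clebsch–Gordan coefficients.

Run forwards, the same unitaries solve the problem that motivated Refs. [8–10]. Starting from two identical systems in $\tau(\beta^*)$, the least energy needed to create the mutual information $s(\beta)-s(\beta^*)$ by a unitary is exactly $u(\beta)-u(\beta^*)$, for every $0\le\beta\le\beta^*$.

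The table summarizes where the ergotropy bound is now known to be attained. The optimal relation for strongly correlated *unequal* partitions remains open.

| Setting | Earlier attainability results | This work |
|---|---|---|
| Two identical finite systems | $d\le4$, or equal spacing [7,8,10] | Every Hamiltonian and every $\mathcal I_g^Q$ |
| $N$ identical finite systems | Qubits [7] | Every Hamiltonian, $N\ge2$ and total entropy |
| Two identical systems with unbounded discrete spectrum | No general result known to us | Every finite $\beta^*$ |
| Unequal finite partitions | Can fail [9,10] | All sufficiently weak correlations, for non-degenerate spectra |
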